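\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\XB}{\mathcal{X}}
\newcommand{\ZB}{\mathcal{Z}}
\newcommand{\GB}{\mathcal{G}}
\newcommand{\SL}{\mathcal{L}}
\newcommand{\Ind}{\mathbf{1}}

\begin{document}

\title[Democracy of nearly unconditional bases]{Nearly unconditional bases of $\ell_p$ ($0<p<1$) are democratic}
\author{Claude}
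\date{Autonomous unpublished manuscript}

\begin{abstract}
Quasi-greedy bases of $\ell_p$, $0<p<1$, are known to be democratic. We show that Elton's near unconditionality is already enough, in $\ell_p$ and in every $\SL_p$-space, with no approximation property assumed. We then consider an arbitrary quasi-Banach space with a strongly absolute basis. Using the recent solution of the Koml\'os problem, we prove that every quasi-greedy basis of such a space is equivalent, on vectors with constant coefficients, to a subfamily of a finite power of the given basis. Hence all quasi-greedy bases of the space are democratic if and only if the given one is. Finally, we show that unconditionality for constant coefficients is not enough: $\ell_p$ has a Schauder basis that is lattice partially unconditional and not democratic.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Konyagin and Temlyakov \cite{KT} proved that the greedy algorithm performs optimally precisely for those bases that are unconditional and democratic. These two conditions are independent in general, but in a few spaces a weak form of the first forces the second. We study how weak that form can be in $\ell_p$ for $0<p<1$, and which other nonlocally convex spaces behave in the same way.

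We first fix the terminology. A \emph{basis} of a quasi-Banach space $\XX$ over the real or complex field $\FF$ is a bounded sequence $\XB=(x_n)_{n=1}^\infty$ with dense linear span that has a bounded sequence $(x_n^*)_{n=1}^\infty$ of biorthogonal functionals. The letter $A$ denotes a finite set of indices, and $\varepsilon=(\varepsilon_n)_{n\in A}$ a family of scalars of modulus one. For $f\in\XX$ and $t>0$ we put
\[
\Ind_{\varepsilon,A}=\sum_{n\in A}\varepsilon_nx_n,\qquad
\Phi(A)=\sup_{|a_n|\le1}\Big\|\sum_{n\in A}a_nx_n\Big\|,\qquad
A(f,t)=\{n: |x_n^*(f)|\ge t\}.
\]
The notation $\alpha\lesssim\beta$ means that $\alpha\le C\beta$ with $C$ independent of the sets, vectors and scalars involved, and $\alpha\approx\beta$ means that $\alpha\lesssim\beta\lesssim\alpha$.

The basis is \emph{quasi-greedy} if $\|\sum_{n\in A(f,t)}x_n^*(f)x_n\|\lesssim\|f\|$. We will deal with four weaker properties. The basis is
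\begin{itemize}
\item \emph{truncation quasi-greedy} if $t\,\Phi(A(f,t))\lesssim\|f\|$;
\item \emph{nearly unconditional} if for each $t>0$ there is $C(t)$ such that $\Phi(A(f,t))\le C(t)\|f\|$ whenever $\sup_n|x_n^*(f)|\le1$;
\item \emph{lattice partially unconditional} (LPU) if $\Phi(A)\lesssim\|\sum_{n\in A}a_nx_n\|$ whenever $|a_n|\ge1$ for all $n\in A$;
\item \emph{unconditional for constant coefficients} (UCC) if $\Phi(A)\lesssim\|\Ind_{\varepsilon,A}\|$.
\end{itemize}
These formulations agree with the usual ones by \cite[Corollary 2.4]{AABW}, which says that $\|\sum_{n\in A}a_nf_n\|\lesssim\sup_{B\subseteq A}\|\sum_{n\in B}f_n\|$ for any vectors $f_n$ and any scalars with $|a_n|\le1$. In \cite{AAW}, the first property is called the bounded restricted truncation operator property and the last one is called SUCC. The second goes back to Elton \cite{Elton}.

Quasi-greedy bases are truncation quasi-greedy \cite[Theorem 4.13]{AABW}. It is clear that truncation quasi-greedy bases are nearly unconditional and LPU, and that each of these two properties implies UCC. Nearly unconditional bases need not be truncation quasi-greedy \cite{AAB2}.

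The \emph{democracy functions} of $\XB$ are
\[
\varphi_u(m)=\sup_{|A|\le m}\Big\|\sum_{n\in A}x_n\Big\|,\qquad
\varphi_l(m)=\inf_{|A|\ge m}\Big\|\sum_{n\in A}x_n\Big\|.
\]
The basis is \emph{democratic} if $\|\sum_{n\in A}x_n\|\approx\varphi_u(|A|)$.

\subsection*{Partial unconditionality vs.\ democracy}
Quasi-greedy bases are democratic in $\ell_2$ \cite{Wo00}, in $c_0$ \cite{DKK} and in $\ell_1$ \cite{DSBT}. Albiac, Ansorena and Wojtaszczyk \cite{AAW} added $\ell_p$, $0<p<1$, to this list. Their proof covers truncation quasi-greedy bases, and it extends to $\SL_p$-spaces with the bounded approximation property. It uses the logarithmic growth of the conditionality constants to show that the coefficient transform is bounded into $\ell_1$, and then it bootstraps.

For nearly unconditional bases of $\ell_p$ the coefficient transform need not be bounded into $\ell_1$ (Example~\ref{ex:tree}). Nevertheless, the conclusion survives.

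\begin{theorem}\label{thm:A}
Let $0<p<1$, and let $\XX$ be $\ell_p$, any other $\SL_p$-space, or a complemented subspace of the Hardy space $H_p(\mathbb{D})$. Every nearly unconditional basis of $\XX$ satisfies
\[
\|\Ind_{\varepsilon,A}\|\approx|A|^{1/p}.
\]
In particular, it is democratic.
\end{theorem}

The authors of \cite{AAW} proposed spaces with a strongly absolute greedy basis (see Definition~\ref{def:sa}) as the natural place to look for more examples. The closest work in this direction is due to Albiac, Ansorena and Bello \cite{AABe}. They studied truncation quasi-greedy bases in spaces with a strongly absolute basis and proved, among other things, that they are democratic in $H_p(\mathbb{D})$ and its complemented subspaces. Their method depends on the lattice convexity of the ambient space and on embeddings into weak Lorentz spaces. They also suggested that all quasi-greedy bases should be democratic whenever the space has a unique unconditional basis and that basis is democratic.

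Our second theorem settles the problem for all strongly absolute bases. It requires neither lattice convexity nor a growth condition, and it identifies the quasi-norm of each individual vector $\Ind_{\varepsilon,A}$. We call a map \emph{bounded-to-one} if its fibers have uniformly bounded cardinality.

\begin{theorem}\label{thm:B}
Let $\BB$ be a quasi-Banach space with a strongly absolute basis $(e_j)_{j\in J}$. For every truncation quasi-greedy basis of a complemented subspace of $\BB$ there is a bounded-to-one map $\nu\colon\NN\to J$ such that
\[
\|\Ind_{\varepsilon,A}\|\approx\Big\|\sum_{j\in\nu(A)}e_j\Big\|.
\]
Consequently, all quasi-greedy bases of $\BB$ are democratic if and only if $(e_j)_{j\in J}$ is democratic.
\end{theorem}

In view of Theorem~\ref{thm:A}, one would like to know whether every UCC basis of $\ell_p$ is democratic. This is false, even for LPU Schauder bases. So, among the properties listed above, those that force democracy in $\ell_p$ are exactly those that imply near unconditionality.

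\begin{theorem}\label{thm:C}
For each $0<p<1$ there are $c>0$ and a semi-normalized LPU Schauder basis of $\ell_p$ such that
\[
\varphi_u(m)\approx m^{1/p}\quad\text{and}\quad
\varphi_l(m)\lesssim m^{1/p}e^{-c\sqrt{\log m}},\qquad m\in\NN.
\]
Moreover, this basis has a subsequence that is unconditional and not democratic.
\end{theorem}

Section~\ref{sec:prelim} contains two tools, one for extending functionals and one for choosing signs. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:C} in Section~\ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}
\noindent
By the Aoki--Rolewicz theorem, every quasi-norm is equivalent to an $r$-norm for some $0<r\le1$. The set function $\Phi$ is monotone, and $\Phi(A\cup B)\lesssim\Phi(A)+\Phi(B)$.

A closed subspace $\XX$ of a quasi-Banach space $\LL$ has the \emph{compact extension property} in $\LL$ if every compact operator from $\XX$ into a quasi-Banach space extends to a compact operator on $\LL$. Complemented subspaces clearly have it. For $0<p<1$, an \emph{$\SL_p$-space} is a space isomorphic to a locally complemented subspace of some $L_p(\mu)$, in the sense of Kalton \cite{Ka84}. We only need the following facts about these notions.

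\begin{theorem}[\cite{Ka84}; see also {\cite[Section 3]{AAW}}]\label{thm:CEP}
Locally complemented subspaces have the compact extension property. If $\XX$ has the compact extension property in $\LL$ and $0<r\le1$, there is $D$ such that every compact operator $S$ from $\XX$ into an $r$-Banach space has an extension to $\LL$ of norm at most $D\|S\|$.
\end{theorem}

This allows us to extend all the coordinate functionals at once while preserving a joint estimate. We regard finite families of scalars as elements of $c_{00}$.

\begin{lemma}\label{lem:ext}
Suppose that $\XX$ has a basis $\XB$ and has the compact extension property in $\LL$. Let $\|\cdot\|_*$ be a quasi-norm on $c_{00}$ with $\|a\|_*\le\|b\|_*$ whenever $|a|\le|b|$. Assume that $\|(x_n^*(f))_{n\in A}\|_*\lesssim\|f\|$ for $f\in\XX$. Then there are extensions $y_n^*\in\LL^*$ of the functionals $x_n^*$ such that
\[
\|(y_n^*(f))_{n\in A}\|_*\lesssim\|f\|,\qquad f\in\LL.
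\]
\end{lemma}

\begin{proof}
The quasi-norm $\|\cdot\|_*$ is equivalent to an $r$-norm. By Theorem~\ref{thm:CEP}, the maps $f\mapsto(x_n^*(f))_{n\le k}$ have uniformly bounded extensions $T_k\colon\LL\to(\FF^k,\|\cdot\|_*)$. Let $y_n^*(f)$ be the limit of the $n$th coordinate of $T_kf$ as $k\to\infty$ along a fixed free ultrafilter. Then $y_n^*$ is linear and extends $x_n^*$. Given $A$ and $f$, the vector $(y_n^*(f))_{n\in A}$ is a limit of restrictions to $A$ of the vectors $T_kf$. The estimate follows.
\end{proof}

The second tool comes from discrepancy theory. The Koml\'os conjecture was recently proved by Guo, Fang and Lu \cite{GFL}. We quote it with the constant from the short elementary proof of Karingula and Lovett.

\begin{theorem}[\cite{GFL}, {\cite[Theorem 1.2]{KL}}]\label{thm:Komlos}
If $v_1,\dots,v_n\in\mathbb{R}^d$ satisfy $\|v_k\|_2\le1$, there are $\varepsilon_k\in\{-1,1\}$ such that $\|\sum_k\varepsilon_kv_k\|_\infty\le36$.
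\end{theorem}

Separating real and imaginary parts gives the same statement in $\mathbb{C}^d$ with constant $72$.

\begin{lemma}\label{lem:signs}
Given $\delta,M>0$ there is $N\in\NN$ with the following property. Let $(m_{nk})_{n,k\in A}$ be a finite matrix such that
\[
|m_{kk}|\ge\delta\quad\text{and}\quad\sum_{n\in A}|m_{nk}|^{3/2}\le M,\qquad k\in A.
\]
Then $A$ can be partitioned into at most $N$ sets $B$, each of which admits $\varepsilon\in\{-1,1\}^B$ with
\[
\Big|\sum_{k\in B}m_{nk}\varepsilon_k\Big|\ge\frac{\delta}{2},\qquad n\in B.
\]
\end{lemma}

\begin{proof}
Choose $\eta>0$ with $72(M\eta^{1/2})^{1/2}\le\delta/2$. Join two distinct indices $n,k\in A$ by an edge if $\max\{|m_{nk}|,|m_{kn}|\}\ge\eta$. Each column has at most $d:=M\eta^{-3/2}$ entries of modulus at least $\eta$. Hence any nonempty set of $s$ vertices spans at most $ds$ edges, and so it contains a vertex with at most $2d$ neighbors in the set. By induction on the number of vertices, the graph has a proper coloring with $N=\lfloor2d\rfloor+1$ colors.

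Let $B$ be a color class. For $k\in B$, let $v_k$ be the vector $(m_{nk})_{n\in B}$ with its $k$th entry replaced by $0$. All the entries of $v_k$ have modulus less than $\eta$, so $\|v_k\|_2^2\le M\eta^{1/2}$. Theorem~\ref{thm:Komlos} gives signs with $\|\sum_{k\in B}\varepsilon_kv_k\|_\infty\le\delta/2$. Restoring the diagonal entries finishes the proof.
\end{proof}

\section{Nearly unconditional bases in spaces with a strongly absolute basis}\label{sec:main}
\noindent
We follow the technique of large coefficients of Kalton \cite{Ka77} and Wojtaszczyk \cite{Wo97}, which also underlies \cite{AAW,AABe}. It attaches to each $x_n$ a coordinate at which both $x_n$ and $x_n^*$ are large. The difficulty is to prevent many indices $n$ from receiving the same coordinate. Our observation is that a purely qualitative decay of the coefficients is enough for this.

Let $\BB$ be a quasi-Banach space with a semi-normalized unconditional basis $(e_j)_{j\in J}$. After rescaling and renorming, we assume that the basis is normalized and $1$-unconditional, and we regard the vectors of $\BB$ as functions on $J$. For $E\subseteq J$ finite we write $\chi_E=\sum_{j\in E}e_j$.

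\begin{definition}[\cite{KLW}]\label{def:sa}
The basis $(e_j)_{j\in J}$ is \emph{strongly absolute} if for every $\epsilon>0$ there is $C$ such that
$\|f\|_1\le\max\{C\|f\|_\infty,\epsilon\|f\|\}$ for all $f\in\BB$.
\end{definition}

In this case $\BB\subseteq\ell_1(J)$ continuously. Applying the definition to the part of $f$ where $|f|<\eta$, we also get
\begin{equation}\label{eq:tight}
\lim_{\eta\to0^+}\ \sup_{\|f\|\le1}\ \sum_{j:\,|f(j)|<\eta}|f(j)|=0.
\end{equation}
If $\|\chi_E\|\gtrsim|E|^{1/p}$ for some $0<p<1$, then the basis is strongly absolute, because $\|f\|_1\le k\|f\|_\infty+Ck^{1-1/p}\|f\|$ for every $k\in\NN$.

Until the end of the proof of Theorem~\ref{thm:main} we make the following assumptions.
\begin{itemize}
\item $\BB\subseteq\ell_1(J)$ continuously.
\item $\LL=\BB\oplus\YY$, where $\YY$ is a quasi-Banach space with trivial dual (possibly $\YY=\{0\}$).
\item $\XX$ has the compact extension property in $\LL$, and $\XB$ is a basis of $\XX$.
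\end{itemize}
For $f\in\LL$, the symbols $f(j)$ and $\|f\|_1$ refer to the component of $f$ in $\BB$. Every functional on $\LL$ vanishes on $\YY$. Therefore any extension $y_n^*\in\LL^*$ of $x_n^*$ satisfies
\begin{equation}\label{eq:trace}
1=\sum_{j\in J}y_n^*(e_j)\,x_n(j).
\end{equation}

We begin with a crude estimate that needs no unconditionality.

\begin{lemma}\label{lem:sqrt}
We have
\[
|A|^{1/2}\lesssim\sum_{j\in J}\Big(\sum_{n\in A}|x_n(j)|^2\Big)^{1/2}\lesssim\Phi(A).
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CEP}, the functionals $x_n^*$ have uniformly bounded extensions. Hence $\inf_n\|x_n\|_1>0$ by \eqref{eq:trace}. By Minkowski's inequality, the middle term is at least $(\sum_{n\in A}\|x_n\|_1^2)^{1/2}$, which gives the first estimate. By Khintchine's inequality, the middle term is at most a constant times the average of $\|\Ind_{\varepsilon,A}\|_1$ over $\varepsilon\in\{-1,1\}^A$, which gives the second.
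\end{proof}

We say that a sequence $(y_n^*)$ in $\LL^*$ is a \emph{tame extension} of $(x_n^*)$ if it is bounded, each $y_n^*$ extends $x_n^*$, and
\[
\sup_{j\in J}\big|\{n:|y_n^*(e_j)|\ge\delta\}\big|<\infty\qquad\text{for every }\delta>0.
\]

\begin{lemma}\label{lem:tame}
If $\XB$ is nearly unconditional, then $(x_n^*)$ has a tame extension.
\end{lemma}

\begin{proof}
Let $b=\sup_n\|x_n^*\|$ and $t>0$. If $f\in\XX$ and $\|f\|\le1$, near unconditionality applied to $f/b$ bounds $\Phi(A(f,t))$ by a constant depending only on $t$. By Lemma~\ref{lem:sqrt}, there is $N(t)<\infty$ such that $|A(f,t)|\le N(t)$ for all such $f$. Consequently,
\[
\rho(k):=\sup\Big\{\frac1k\sum_{n\in A}|x_n^*(f)|:\ \|f\|\le1,\ |A|=k\Big\}\le t+\frac{bN(t)}{k}.
\]
Since $t$ is arbitrary, $\rho(k)\to0$. As $k\rho(k)\ge\rho(1)>0$, the formula
\[
\|a\|_*=\sup_{A\ne\emptyset}\frac{1}{|A|\,\rho(|A|)}\sum_{n\in A}|a_n|
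\]
defines a norm on $c_{00}$, and it satisfies the hypotheses of Lemma~\ref{lem:ext}. We obtain extensions $y_n^*$ and a constant $C$ with
\[
\frac1{|A|}\sum_{n\in A}|y_n^*(f)|\le C\rho(|A|)\,\|f\|,\qquad f\in\LL.
\]
Taking $|A|=1$ shows that $(y_n^*)$ is bounded. If $|y_n^*(e_j)|\ge\delta$ for all $n\in A$, then $\rho(|A|)\ge\delta/C$. This bounds $|A|$ independently of $j$.
\end{proof}

\begin{lemma}\label{lem:match}
Suppose that $(e_j)_{j\in J}$ is strongly absolute and that $(y_n^*)$ is a tame extension of $(x_n^*)$. Then there are $\delta>0$ and a bounded-to-one map $\nu\colon\NN\to J$ such that
\begin{equation}\label{eq:large}
|x_n(\nu(n))|\ge\delta\quad\text{and}\quad|y_n^*(e_{\nu(n)})|\ge\delta,\qquad n\in\NN.
\end{equation}
Moreover, $\|\chi_{\nu(A)}\|\lesssim\Phi(A)$.
\end{lemma}

\begin{proof}
Put $a=\sup_n\|x_n\|_1$ and $b=\sup_{n,j}|y_n^*(e_j)|$. By \eqref{eq:tight} there is $\eta>0$ such that, for every $n$, the coordinates of $x_n$ of modulus less than $\eta$ have total modulus at most $1/(2b)$. Then \eqref{eq:trace} yields
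\[
\sum_{j:\,|x_n(j)|\ge\eta}|y_n^*(e_j)|\,|x_n(j)|\ge\frac12.
\]
So there is $j=\nu(n)$ with $|x_n(j)|\ge\eta$ and $|y_n^*(e_j)|\ge1/(2a)$. This proves \eqref{eq:large}. By tameness, the fibers of $\nu$ have at most $K$ elements for some $K$.

Given $A$, set $m_{nk}=x_k(\nu(n))$ for $n,k\in A$. Each column of this matrix has $\ell_1$-norm at most $Ka$, so Lemma~\ref{lem:signs} applies with constants independent of $A$. For each of the resulting sets $B$ there is $\varepsilon$ such that $|\Ind_{\varepsilon,B}(j)|\ge\delta/2$ for all $j\in\nu(B)$. By the unconditionality of $(e_j)_{j\in J}$,
\[
\|\chi_{\nu(B)}\|\lesssim\|\Ind_{\varepsilon,B}\|\le\Phi(A).
\]
The number of sets $B$ is uniformly bounded, and the last assertion follows.
\end{proof}

\begin{remark}
When $\BB=\ell_p(J)$, the last step does not need Theorem~\ref{thm:Komlos}. Khintchine's inequality and \eqref{eq:large} give directly
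\[
\Phi(A)^p\gtrsim\sum_{j\in J}\Big(\sum_{n\in A}|x_n(j)|^2\Big)^{p/2}\ge\delta^p|\nu(A)|.
\]
Thus Theorem~\ref{thm:A} for $\ell_p$ and for $\SL_p$-spaces is independent of \cite{GFL,KL}.
\end{remark}

Theorems~\ref{thm:A} and~\ref{thm:B} will both follow from the next result.

\begin{theorem}\label{thm:main}
Under the assumptions of this section, in each of the following cases there is a bounded-to-one map $\nu\colon\NN\to J$ for which the stated estimate holds.
\begin{enumerate}[\rm(i)]
\item If $\XB$ is nearly unconditional and $(e_j)_{j\in J}$ is strongly absolute, then $\|\chi_{\nu(A)}\|\lesssim\|\Ind_{\varepsilon,A}\|$.
\item If $\XB$ is truncation quasi-greedy, then $|A|\lesssim\|\Ind_{\varepsilon,A}\|\lesssim\|\chi_{\nu(A)}\|$.
\item If $\XB$ is truncation quasi-greedy and $(e_j)_{j\in J}$ is strongly absolute, then $\|\Ind_{\varepsilon,A}\|\approx\|\chi_{\nu(A)}\|$.
\end{enumerate}
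\end{theorem}

\begin{proof}
In all cases $\XB$ is UCC, so $\|\Ind_{\varepsilon,A}\|\approx\Phi(A)$. Part (i) follows from Lemmas~\ref{lem:tame} and~\ref{lem:match}.

Suppose that $\XB$ is truncation quasi-greedy. For $a\in c_{00}$ put
\[
\|a\|_*=\sup_{t>0}\ t\,\Phi(\{n:|a_n|\ge t\}).
\]
This is a quasi-norm, because $\{|a+a'|\ge t\}\subseteq\{|a|\ge t/2\}\cup\{|a'|\ge t/2\}$. It satisfies the hypotheses of Lemma~\ref{lem:ext}, so there are extensions $y_n^*$ with
\begin{equation}\label{eq:weak}
\min_{n\in A}|y_n^*(f)|\ \Phi(A)\lesssim\|f\|,\qquad f\in\LL.
\end{equation}

We next run a bootstrap modeled on the one in \cite[Section 4]{AAW}. Assume that $\Phi(A)\gtrsim s_{|A|}$ for some positive sequence $(s_m)$. By \eqref{eq:weak}, the $m$th largest of the numbers $|y_n^*(e_j)|$, $n\in\NN$, is at most a constant times $1/s_m$, uniformly in $j$. Summing \eqref{eq:trace} over $n\in A$ and using the Cauchy--Schwarz inequality and Lemma~\ref{lem:sqrt}, we get
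\[
|A|\le\sum_{j\in J}\Big(\sum_{n\in A}|y_n^*(e_j)|^2\Big)^{1/2}\Big(\sum_{n\in A}|x_n(j)|^2\Big)^{1/2}
\lesssim\Big(\sum_{m\le|A|}s_m^{-2}\Big)^{1/2}\Phi(A).
\]
By Lemma~\ref{lem:sqrt} we may take $s_m=m^{1/2}$. The inequality then allows us to take $s_m=m^{3/4}$, and a second application gives $\Phi(A)\gtrsim|A|$. Using \eqref{eq:weak} with $s_m=m$, we conclude that
\begin{equation}\label{eq:columns}
\sup_{j\in J}\sum_{n=1}^\infty|y_n^*(e_j)|^{3/2}<\infty.
\end{equation}
The sequence $(y_n^*)$ is bounded by \eqref{eq:weak}, so it is a tame extension.

By \eqref{eq:trace}, there are $\delta>0$ and $\nu\colon\NN\to J$ with $|y_n^*(e_{\nu(n)})|\ge\delta$ for all $n$. Let $\nu$ be any such map. By tameness, its fibers have at most $K$ elements for some $K$. Given $A$, apply Lemma~\ref{lem:signs} to the matrix $m_{nk}=y_n^*(e_{\nu(k)})$, which is legitimate by \eqref{eq:columns}. For each of the resulting sets $B$ we obtain a vector $f=\sum_{k\in B}\varepsilon_ke_{\nu(k)}$ such that $|y_n^*(f)|\ge\delta/2$ for all $n\in B$. Since $|f|\le K\chi_{\nu(A)}$, inequality \eqref{eq:weak} gives
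\[
\Phi(B)\lesssim\|f\|\lesssim\|\chi_{\nu(A)}\|.
\]
Adding over the boundedly many sets $B$ proves (ii).

To prove (iii), apply Lemma~\ref{lem:match} to this tame extension. The map it provides satisfies the lower estimate. By \eqref{eq:large}, it is also one of the maps allowed in the previous paragraph, so it satisfies the upper estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\XX$ be a locally complemented subspace of $L_p(\mu)$. As $\XX$ is separable, we may assume that $\mu$ is $\sigma$-finite. Then $L_p(\mu)=\ell_p(J)\oplus L_p(\mu_0)$ with $\mu_0$ nonatomic, and $L_p(\mu_0)$ has trivial dual. By Theorem~\ref{thm:CEP}, the assumptions of this section hold with $\BB=\ell_p(J)$. For a complemented subspace of $H_p(\mathbb{D})$ we take $\BB=H_p(\mathbb{D})$, which has an unconditional basis with $\|\chi_E\|\approx|E|^{1/p}$ (see \cite{Wo00,AABe}).

In both cases the basis of $\BB$ is strongly absolute, and Theorem~\ref{thm:main}(i) gives $\|\Ind_{\varepsilon,A}\|\gtrsim|\nu(A)|^{1/p}\gtrsim|A|^{1/p}$. The reverse estimate is the $p$-triangle inequality.
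\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The equivalence is Theorem~\ref{thm:main}(iii). Suppose that $(e_j)_{j\in J}$ is democratic, and let $\varphi$ be its upper democracy function. Since $\varphi(2m)\lesssim\varphi(m)$ and $|\nu(A)|\approx|A|$, we obtain $\|\Ind_{\varepsilon,A}\|\approx\varphi(|A|)$. The converse holds because $(e_j)_{j\in J}$ is itself quasi-greedy.
\end{proof}

A basis is \emph{almost greedy} if and only if it is quasi-greedy and democratic \cite{AABW}. The last proof and Theorem~\ref{thm:main}(ii) therefore give the following.

\begin{corollary}\label{cor:AG}
Let $\BB$ be a quasi-Banach space with a greedy basis whose upper democracy function is $\varphi$. Suppose either that this basis is strongly absolute, or that $\BB\subseteq\ell_1$ continuously and $\varphi(m)\approx m$. Then every quasi-greedy basis of a complemented subspace of $\BB$ is almost greedy, and its democracy functions are equivalent to $\varphi$.
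\end{corollary}

The first alternative covers, for instance, the Orlicz space $\ell_F$ with $F(t)=t\log(e/t)$ for $0<t\le1$. There $\varphi(m)\approx m\log(em)$, so $\sum_m1/\varphi(m)$ diverges. The second alternative covers the Lorentz spaces $\ell_{1,q}$, $0<q\le1$.

The next example, a variant of the Lindenstrauss-type bases of \cite{AAW2}, shows that Theorem~\ref{thm:A} is stronger than the theorem of \cite{AAW} already in $\ell_p$.

\begin{example}\label{ex:tree}
Let $T$ be the disjoint union of the complete binary trees of depths $D=1,2,\dots$. In $\ell_p(T)$ put
\[
x_v=e_v-\frac34\sum_{w\text{ child of }v}e_w,\qquad v\in T.
\]
Then $e_v=\sum_w(3/4)^{d(v,w)}x_w$, where $w$ runs over $v$ and its descendants and $d$ is the distance in the tree. So $(x_v)$ is a basis.

We have $f(w)=x_w^*(f)-\frac34x_v^*(f)$, where $v$ is the parent of $w$ and the last term is absent at a root. If $\sup_v|x_v^*(f)|\le1$, it follows that $|f|\ge1/4$ on $A(f,1)$. Hence $\Phi(A(f,1))^p\le3|A(f,1)|\lesssim\|f\|^p$. This is near unconditionality at $t=1$, which implies near unconditionality for all $t$ by the main theorem of \cite{AAB1}.

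On the other hand, the unit vector at the root of the tree of depth $D$ has the coefficient $(3/4)^D$ at each of the $2^D$ leaves. So the basis is not truncation quasi-greedy, and its coefficient transform is not bounded into $\ell_1$.
\end{example}

For nearly unconditional bases, Theorem~\ref{thm:main} only gives the lower estimate. This was enough for Theorem~\ref{thm:A}, but we do not know the answer to the following question.

\begin{question}
If $\BB$ has a strongly absolute greedy basis, is every nearly unconditional basis of $\BB$ democratic?
\end{question}

\section{A non-democratic LPU Schauder basis of $\ell_p$}\label{sec:example}
\noindent
In this section $0<p<1$ is fixed, and direct sums are $\ell_p$-sums. We call a finite ordered basis \emph{$C$-Schauder} if its vectors have quasi-norms in $[1/C,C]$ and its partial sum projections have norm at most $C$. We will use that the norm of an operator between $\ell_p$-spaces is the supremum of the quasi-norms of the images of the unit vectors.

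We first construct Schauder bases containing a large set of vectors whose sum is small. Then we modify the remaining vectors so that the whole basis becomes LPU. Write $[g]=\{1,\dots,g\}$.

\begin{lemma}\label{lem:grid}
There is $C=C(p)$ such that for all integers $g\ge2$ and $t\ge1$ some finite-dimensional $\ell_p$-space has a $C$-Schauder basis that properly contains a normalized $C$-unconditional family $(x_n)_{n\in[g]^t}$ with
\[
\Big\|\sum_{n\in[g]^t}x_n\Big\|^p\le Cg^t\big((3/4)^{tp}+g^{p-1}\big).
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $p$. Put $\theta=3/4$, and define $\sigma>0$ by $\theta^p+2\sigma^p=1$.

\emph{Step 1: a building block.} Independent Cauchy variables span a copy of $\ell_1$ in $L_p$. Approximating them by simple functions, we find $N$ and normalized vectors $w_1,\dots,w_g\in\ell_p^N$ with $\|\sum_ia_iw_i\|\approx\sum_i|a_i|$. Let $\Gamma$ be the $\ell_p$-space whose unit vectors are those of $\ell_p^N$ together with new vectors $u_1,\dots,u_g,d_0,\dots,d_{g-1}$. Put $d_g=0$ and
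\[
v_i=\theta u_i+\sigma d_0+\sigma w_i,\qquad v_i'=v_i+2\sigma(d_i-d_{i-1}),\qquad i\in[g].
\]
Then $\|v_i\|=1$ and $\|v_i'\|\approx1$. Let $\GB$ be the list formed by the unit vectors of $\ell_p^N$ followed by $v_1,v_1',\dots,v_g,v_g'$. We have
\begin{equation}\label{eq:expand}
d_i=\frac1{2\sigma}\sum_{l>i}(v_l-v_l'),\qquad
u_i=\frac1\theta\Big(v_i-\sigma w_i-\frac12\sum_{l=1}^g(v_l-v_l')\Big).
\end{equation}
Thus $\GB$ spans $\Gamma$, and it is a basis by counting dimensions.

The nonzero partial sums of the expansion of $d_i$ have the form $d_i-d_l$ or $d_i-d_l+v_{l+1}/(2\sigma)$. So they are uniformly bounded, and by \eqref{eq:expand} so are those of $u_i$. Hence there is $K\ge1$ with $\|Q\|^p\le K$ for every partial sum projection $Q$ of $\GB$. By \eqref{eq:expand}, the coordinate functional $v_l^*$ satisfies
\begin{equation}\label{eq:contract}
|v_l^*(u_i)|=\frac1{2\theta}=\frac23,\qquad|v_l^*(d_i)|\le\frac1{2\sigma},\qquad v_l^*=0\text{ on }\ell_p^N.
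\end{equation}

\emph{Step 2: iteration.} We construct recursively finite-dimensional $\ell_p$-spaces $Z_t=L_t\oplus D_t$ with $L_t=\ell_p([g]^t)$, ordered bases $\ZB_t$ of $Z_t$, and members $x_n$, $n\in[g]^t$, of $\ZB_t$. We start with $Z_0=L_0=\FF$, whose unit vector is both the basis and the distinguished member.

Let $L_t\otimes\Gamma$ be the $\ell_p$-space with unit vectors $e_n\otimes u$, where $n\in[g]^t$ and $u$ is a unit vector of $\Gamma$. Set
\[
Z_{t+1}=(D_t)^g\oplus(L_t\otimes\Gamma).
\]
The vectors $e_{(n,i)}:=e_n\otimes u_i$ span $L_{t+1}$, and the remaining unit vectors span $D_{t+1}$. For $i\in[g]$, let $V_i\colon Z_t\to Z_{t+1}$ be the linear map that sends $D_t$ identically onto its $i$th copy and sends $e_n$ to $e_n\otimes v_i$. It is an isometry, since $\|v_i\|=1$.

To obtain $\ZB_{t+1}$, go through $\GB$ in order and replace each member $\gamma$ by a block of vectors. If $\gamma=v_i$, the block is $V_i(\ZB_t)$. Otherwise the block is $(e_n\otimes\gamma)_{n\in[g]^t}$, in any order. The resulting list spans $Z_{t+1}$ and has the right cardinality, so it is a basis. Its vectors have quasi-norm $\approx1$. Finally, put $x_{(n,i)}=V_ix_n$.

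\emph{Step 3: partial sums.} Let $\alpha_t$ be the maximum of $\|Pe\|^p$ over the partial sum projections $P$ of $\ZB_t$ and the unit vectors $e$ of $L_t$. Define $\beta_t$ in the same way with the unit vectors of $D_t$. Thus $\alpha_0=1$ and $\beta_0=0$.

Let $P$ be a partial sum projection of $\ZB_{t+1}$ that stops in the block of $\gamma$. If $\gamma$ is not one of the vectors $v_i$, then $P$ is the identity or zero on each copy of $D_t$. Moreover, $P(e_n\otimes u)=e_n\otimes Qu$ for a partial sum projection $Q$ of $\GB$, which may depend on $n$.

If $\gamma=v_i$, there are partial sum projections $Q$ of $\GB$ and $P'$ of $\ZB_t$ such that
\[
P(e_n\otimes u)=e_n\otimes Qu+v_i^*(u)\,V_iP'e_n.
\]
In this case $PV_i=V_iP'$ on $D_t$, and $P$ is the identity or zero on the other copies of $D_t$. Using \eqref{eq:contract}, we obtain
\[
\alpha_{t+1}\le K+(2/3)^p\alpha_t,\qquad
\beta_{t+1}\le\max\{\beta_t,\ K+(2\sigma)^{-p}\alpha_t\}.
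\]
Hence $\alpha_t$ and $\beta_t$ are bounded independently of $g$ and $t$.

\emph{Step 4: the distinguished vectors.} Let $\Lambda_k$ be the family of the $g^{t-1}$ lines of $[g]^t$ along which only the $k$th coordinate varies. We claim that the component of $\sum_na_nx_n$ in $L_t$ is $\theta^t\sum_na_ne_n$, and that the $p$th power of the quasi-norm of its component in $D_t$ is
\[
\sigma^p\sum_{k=1}^t\theta^{(k-1)p}\sum_{\lambda\in\Lambda_k}
\Big(\Big|\sum_{n\in\lambda}a_n\Big|^p+\Big\|\sum_{n\in\lambda}a_nw_{n_k}\Big\|^p\Big).
\]
This follows by induction on $t$. In passing from $t$ to $t+1$, the $g$ copies of $D_t$ account for the terms with $k\le t$. The component in $L_t\otimes\Gamma$ is $\theta^t\sum_ne_n\otimes\sum_ia_{(n,i)}v_i$, and it accounts for the term $k=t+1$ and for the component in $L_{t+1}$.

By the choice of the vectors $w_i$,
\[
\Big\|\sum_na_nx_n\Big\|^p\approx\theta^{tp}\sum_n|a_n|^p+\sum_{k=1}^t\theta^{kp}\sum_{\lambda\in\Lambda_k}\Big(\sum_{n\in\lambda}|a_n|\Big)^p.
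\]
The right-hand side is monotone in $(|a_n|)$, so the family $(x_n)$ is uniformly unconditional. When all $a_n=1$, the right-hand side is at most a constant times $\theta^{tp}g^t+g^{t-1+p}$.
\end{proof}

\begin{lemma}\label{lem:LPU}
Let $(z_s)_{s\in S}$ be a $C$-Schauder basis of a finite-dimensional $\ell_p$-space $Z$. Let $M\subsetneq S$ be such that $(z_s)_{s\in M}$ is $C$-unconditional. Then some finite-dimensional $\ell_p$-space containing $Z$ has a $C'$-Schauder basis that is LPU with constant $C'$, contains $(z_s)_{s\in M}$, and contains a unit vector. Here $C'$ depends only on $C$ and $p$.
\end{lemma}

\begin{proof}
Put $m=|S|$ and $R=8m^2$. Define $\omega_k>0$ by $\omega_k^p=m/(m+k)^2$, so that $\sum_{k\ge1}\omega_k^p\le1$. Enlarge $Z$ by adding unit vectors $e_{s,k}$ for $s\in S\setminus M$ and $k\in[R]$. For each $s\notin M$, replace $z_s$ by the block
\[
\tilde z_s=z_s+\sum_{k=1}^R\omega_ke_{s,k},\quad e_{s,1},\ \dots,\ e_{s,R}.
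\]
Let $z=\sum_sa_sz_s\in Z$. A partial sum of the new expansion of $z$ differs from a partial sum of the old one by a coordinate projection of $a_s\sum_k\omega_ke_{s,k}$, for at most one $s$. Since $|a_s|\lesssim\|z\|$, the new basis is $C'$-Schauder. In particular, its coordinate functionals are uniformly bounded.

Now let
\[
f=\sum_{s\in M}a_sz_s+\sum_{s\notin M}\Big(a_s\tilde z_s+\sum_{k=1}^Ra_{s,k}e_{s,k}\Big),
\]
where every nonzero coefficient has modulus at least $1$. Write the support of $f$ as $A_0\cup B$, where $A_0$ is the part contained in $M$ and $B$ is the rest. Since $\Phi(A_0\cup B)^p\lesssim\Phi(A_0)^p+|B|$, it suffices to bound each of these two terms by a constant times $\|f\|^p$. For $s\notin M$ put
\[
B_s=\{k:a_{s,k}\ne0\},\qquad F_s=\sum_{k=1}^R|a_{s,k}+a_s\omega_k|^p.
\]
Then $\sum_{s\notin M}F_s\le\|f\|^p$.

\emph{We show that $|B|\lesssim\|f\|^p$.} If $a_s=0$, then $F_s\ge|B_s|$. Suppose that $\tau:=|a_s|^p\ge1$, and let $h$ be the number of $k\in[R]$ with $\tau\omega_k^p>1/2$. If $h\ge1$, then
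\begin{equation}\label{eq:tau}
\tau>\frac{(m+h)^2}{2m}.
\end{equation}
If $h\ge R/4$ for some $s$, then \eqref{eq:tau} gives $\tau\ge mR/4\ge|B|/8$. Since $\tau\lesssim\|f\|^p$, we are done in this case.

Assume therefore that $h<R/4$ for every $s\notin M$ with $a_s\neq0$, and fix such an $s$. For $k>h$, the $k$th term of $F_s$ is at least $1/2$ if $k\in B_s$, and it is at least $\tau\omega_k^p$ in any case. Hence $F_s\ge(|B_s|-h)/2$. Moreover, since $2h+m\le R$,
\[
F_s\ge\tau\sum_{k=h+1}^{2h+m}\omega_k^p\ge\frac{\tau m}{4(m+h)}\ge\frac{1+h}{8}.
\]
The last inequality uses $\tau\ge1$ if $h=0$, and \eqref{eq:tau} otherwise. Thus $1+|B_s|\le10F_s$. Summing over $s\notin M$ gives $|B|\le10\|f\|^p$.

\emph{We show that $\Phi(A_0)\lesssim\|f\|$.} If $|B|\ge m$, then $\Phi(A_0)^p\lesssim m\le|B|\lesssim\|f\|^p$. Suppose that $|B|<m$. For each $s\notin M$, at least $m$ indices $k\le2m$ lie outside $B_s$, and each of them satisfies $\omega_k^p\ge1/(9m)$. So $F_s\ge|a_s|^p/9$. The component of $f$ in $Z$ is $\sum_{s\in S}a_sz_s$. By the unconditionality of $(z_s)_{s\in M}$,
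\[
\Phi(A_0)^p\lesssim\Big\|\sum_{s\in M}a_sz_s\Big\|^p\lesssim\|f\|^p+\sum_{s\notin M}|a_s|^p\lesssim\|f\|^p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For each pair $(g,t)$, apply Lemma~\ref{lem:LPU} to the basis given by Lemma~\ref{lem:grid}, with $M$ indexing the family $(x_n)_{n\in[g]^t}$. Enumerate the pairs and take the direct sum of the resulting bases. As all the constants are uniform, we get a semi-normalized LPU Schauder basis of $\ell_p$. It contains infinitely many unit vectors, so $\varphi_u(m)\approx m^{1/p}$.

Given $m\ge2$, let $t=\lfloor(\log_2m)^{1/2}\rfloor$ and $g=\lceil m^{1/t}\rceil$. Then $g\ge m^{1/t}\ge2^t$ and $m\le g^t\le(1+2^{-t})^tm\le em$. By Lemma~\ref{lem:grid},
\[
\varphi_l(m)^p\lesssim m\big((3/4)^{tp}+2^{-(1-p)t}\big),
\]
which is the required estimate.

The families $(x_n)_{n\in[g]^t}$, taken together, form an unconditional subsequence that satisfies the same estimate for $\varphi_l$. Choosing one vector from each of $m$ different families gives a sum of quasi-norm $m^{1/p}$. Hence this subsequence is not democratic.
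\end{proof}

\begin{remark}
The coordinate functionals of the unconditional subsequence in Theorem~\ref{thm:C} have uniformly bounded extensions to $\ell_p$. So the compact extension property in Theorem~\ref{thm:main} cannot be replaced by the existence of such extensions, even for unconditional bases.
\end{remark}

We do not know whether the rate in Theorem~\ref{thm:C} is optimal.

\begin{question}
Does every UCC basis of $\ell_p$, $0<p<1$, satisfy $\varphi_l(m)\gtrsim m^{\alpha}$ for every $\alpha<1/p$?
\end{question}

\end{document}
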